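# How Many Consumers Make a Market Demand?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many consumers with fixed income shares are needed to generate a given market demand locally. For a generic analytic demand for $\ell$ goods, the number is $\ell-1$ if the Slutsky matrix is negative in some direction, and $\ell$ otherwise. For market demand, this answers a question of Chiappori, Ekeland and Browning in the negative. With three goods, the critical case is a determined system of two nonlinear partial differential equations, and we solve it without analyticity. It has $C^\infty$ solutions near every point for generic smooth data, and near every point of an open dense set for all smooth data.

> "*…a fundamental problem of economic theory gives rise to a system of nonlinear PDEs of the first order which – up to now – can only be solved by applying the celebrated Cartan-Kähler theorem…*" – Ekeland (n.d.)

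## 1. Introduction

Demand is usually recorded for groups. A survey reports what a couple buys, and a retailer knows what a village buys. Even if each member maximizes utility, the total need not satisfy the Slutsky conditions. How much of individual rationality survives depends on the size of the group.

Chiappori and Ekeland (1999) show that any analytic demand for $\ell$ goods is locally the market demand of $\ell$ consumers with given incomes. Their theorem leaves two questions. The first is whether fewer consumers will do. Chiappori, Ekeland and Browning (2007) show that $\ell/2+1$ consumers can match a demand with negative semidefinite Jacobian to first order *at* a point. They ask whether that number also suffices *around* the point. The second question is whether the disaggregation equations can be solved for smooth data, to which the Cartan–Kähler theorem does not apply.

We settle the first question for market demand. An analytic demand is generated by $\ell-1$ consumers exactly when its Slutsky matrix has a negative direction (Theorem 1). Generically, it is nowhere generated by $\ell-2$ consumers (Theorem 2).

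Our main result concerns the second question, at the critical number of consumers. With three goods and two consumers, the equations are, up to normalization,
$$
\frac{u_x}{u_z}+\frac{v_x}{v_z}=F_1(x,y,z),\qquad \frac{u_y}{u_z}+\frac{v_y}{v_z}=F_2(x,y,z).
$$
There is no spare unknown, and the linearized system has double characteristics. Theorem 3 gives smooth local solutions under an explicit condition on the data. For an open dense set of data, the condition holds at every point.

We do not settle the smooth problem in full. Two cases remain open: the points at which non-generic data violate our condition, and $\ell-1$ consumers with non-analytic data when $\ell\ge4$.

Section 2 sets up the model. Section 3 counts consumers, and Section 4 treats smooth demand. Section 5 discusses earlier work. Proofs are in the appendices.

## 2. Model

There are $\ell\ge3$ goods, and the last is the numeraire. Let $q\in\mathbb R^{\ell-1}_{++}$ be the prices of the others and let $t>0$ be total income. Smooth means $C^\infty$, and $\nabla$ is the gradient in $q$.

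A *demand* is a smooth map $X(q,t)\in\mathbb R^{\ell-1}_{++}$, defined on a connected open set, with $q\cdot X<t$. The rest of income is spent on the numeraire. Its Slutsky matrix is
$$S_X=\partial X/\partial q+X_tX^{\top}.$$
A demand is *rational* if $S_X$ is symmetric and negative definite. These are the classical local conditions for a regular utility maximizer. By the Frobenius theorem, symmetry holds if and only if locally $X=-\nabla V/V_t$ for a smooth $V$ with $V_t\ne0$.

After rescaling her bundles, we can write the demand of a consumer with income $\delta t$ as $\delta x(q,t)$, with $x$ rational.

**Definition 1.** A demand $X$ is *$n$-decomposable* around a point if there are constant shares $\delta_i>0$ summing to one and rational demands $x^1,\dots,x^n$ with $X=\sum_i\delta_ix^i$ near that point.

The task is therefore to solve
$$-\sum_{i=1}^n\delta_i\frac{\nabla V^i}{V^i_t}=X \tag{1}$$
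subject to strict inequalities on the first two derivatives of the $V^i$.

**Remarks on the model.** Put $\gamma^i=x^i-X$. Since $\sum\delta_i\gamma^i=0$,
$$\sum_i\delta_iS_{x^i}=S_X+\sum_i\delta_i\gamma^i_t(\gamma^i)^{\top}.\tag{2}$$
Call $z$ a *negative direction* at a point if $z\cdot S_Xz<0$ there. If $n\le\ell-1$, the $\gamma^i$ span at most $\ell-2$ dimensions. Some $z\ne0$ is then orthogonal to all of them, and (2) shows that it is a negative direction. Restrictions of this kind go back to Diewert (1977) and Mantel (1977).

## 3. The Number of Consumers

For analytic demand and $\ell-1$ consumers, there is no further restriction.

**Theorem 1.** *An analytic demand is $(\ell-1)$-decomposable around a point if and only if it has a negative direction there. In that case the shares can be prescribed arbitrarily.*

With one consumer fewer, demand must satisfy a differential equation. Write $j^rX$ for the list of derivatives of $X$ of order at most $r$.

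**Theorem 2.** *Let $r=\ell(\ell-2)$. There is a nonzero polynomial $R$, depending only on $\ell$, such that $R(j^rX)=0$ wherever $X$ is $n$-decomposable for some $n\le\ell-2$.*

The condition $R(j^rX)\neq0$ at a point is open, and it can be achieved by adding an arbitrarily small polynomial to $X$. So the two theorems give the exact count for generic analytic demand.

**Corollary 1.** *Let $X$ be an analytic demand with $R(j^rX)\not\equiv0$. Around any point, the least $n$ for which $X$ is $n$-decomposable is $\ell-1$ if there is a negative direction, and $\ell$ if there is none.*

**Example 1.** Take the Cobb–Douglas demand $X_k=t/(\ell q_k)$. At fixed income, the Jacobian of all $\ell$ quantities with respect to all $\ell$ prices is negative definite. Add a small polynomial so that $R(j^rX)\ne0$ at a given point. The Jacobian stays negative definite nearby, yet $\ell-1$ consumers are needed. Hence $\ell/2+1$ consumers do not suffice for any $\ell\ge6$, however the fraction is rounded.

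## 4. Smooth Demand for Three Goods

Let $\ell=3$. With two consumers, (1) reads
$$-\delta_1\frac{\nabla u}{u_t}-\delta_2\frac{\nabla v}{v_t}=X(q_1,q_2,t).\tag{3}$$
Here $X$ may be any smooth map from an open subset of $\mathbb R^3$ to $\mathbb R^2$.

Two objects govern the system. One is the Slutsky asymmetry, and the other is the derivative along a compensated price change $z\in\mathbb R^2$:
$$\Delta_X=(S_X)_{12}-(S_X)_{21},\qquad D_z=z\cdot\nabla+(z\cdot X)\,\partial_t .$$

**Definition 2.** A point is *regular* for $X$ if $\Delta=\Delta_X$ satisfies at least one of the following.

- **R0.** $\Delta$ vanishes on a neighborhood of the point.
- **R1.** At the point, $\Delta\neq0$, or $D_z\Delta\ne0$ for some $z$.
- **R2.** At the point, $\Delta_t\ne0$ and $D_z^2\Delta\ne0$ for some $z$.

The asymmetry may thus change sign across a surface. Condition R1 covers the points of that surface at which some compensated price change is transverse to it. Condition R2 covers the points of tangency, which in general cannot be removed by perturbing $X$.

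**Proposition 1.** *For every smooth $X$, the regular points form an open dense set. For all $X$ in an open dense set of the Whitney $C^\infty$ topology, every point is regular.*

**Theorem 3.** *Let $X$ be smooth and fix any shares $\delta_1,\delta_2$.*

1. *System (3) has a smooth solution with $u_t,v_t\ne0$ near every regular point.*
2. *If $X$ is a demand, it is $2$-decomposable with these shares around a regular point if and only if it has a negative direction there.*

We outline the argument. Take $u$, $v$ and a function $\sigma(q)$ as coordinates, and put $\rho=u_t/v_t$. The linearization of (3) becomes
$$f_\sigma+\rho g_\sigma=h_1,\qquad f_v-\rho^2g_u=h_2,\tag{4}$$
and $\rho_\sigma$ is a nonvanishing multiple of the asymmetry.

Under R1 we can arrange that $\rho_{\sigma\sigma}\ne0$. An antiderivative of $g$ then satisfies an evolution equation with a positive energy. Under R2 the weight in that energy changes sign. We instead solve outward from a characteristic surface through the tangencies, treating the two sides of $\{\rho_\sigma=0\}$ in turn. In both cases only a fixed number of derivatives is lost, so the Nash–Moser theorem applies.

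## 5. Related Literature

Sonnenschein (1973) raised the problem of characterizing market demand. Diewert (1977) and Mantel (1977) study it at a point, and Geanakoplos and Polemarchakis (1980) do so for excess demand. Lemma 1 below is a calculation of this type. The closest results are those of Chiappori and Ekeland (1999) and Chiappori, Ekeland and Browning (2007), described in the introduction. The latter also pose their question for excess demand, which we do not treat.

Ekeland and Nirenberg (2002) and Ekeland and Djitté (2006) handle groups with fewer members than goods through convex versions of Darboux's theorem. There the coefficients of the gradients are additional unknowns. Fixed incomes tie each coefficient to its gradient, as in (1), which is why more consumers are needed here.

Several techniques are borrowed.

- The count of Taylor coefficients in Theorem 2 is Hilbert's classical argument on superpositions.
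- Conditions R1 and R2 describe the form $dt-X\cdot dq$ in terms of the singularities studied by Martinet (1970).
- The energy weight $\rho_{\sigma\sigma}$ comes from Rayleigh's stability criterion, as used for the hydrostatic Euler equations by Brenier (1999) and Masmoudi and Wong (2012).
- Large powers of a defining function are standard weights for weakly hyperbolic equations; see Oleinik (1970).
- Lin (1986) combines estimates for a degenerate linearization with Nash–Moser iteration to embed surfaces whose curvature changes sign.

## Appendix A. Proofs for Section 3

In both appendices, we translate $(q,t)$ so that the point of interest is $0$. This does not affect (1) or $S_X$.

### A.1. Proof of Theorem 1

Necessity was shown in Section 2. Let $n=\ell-1$ and fix the shares.

**Lemma 1.** *Let $X$ be smooth and $z\ne0$. There are quadratic polynomials $V^i$, with $V^i(0)=0$ and $V^i_t(0)=1$, such that:*

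- *(1) holds to first order at $0$;*
- *with $x^i=-\nabla V^i/V^i_t$, the vectors $x^i(0)-X(0)$ are affinely independent and span $z^\perp$.*

*If $X$ is a demand and $z$ is a negative direction, the $x^i$ can be taken rational near $0$.*

*Proof.* Given vectors $a,b$ and a symmetric matrix $N$, let
$$V=t-a\cdot q-t\,b\cdot q+\tfrac12q^\top(ab^\top+ba^\top-N)q.\tag{5}$$
Then $x=-\nabla V/V_t$ has $x=a$, $x_t=b$ and $S_x=N$ at $0$.

Write $S=S_X(0)$ and choose a symmetric $N$ with $Nz=Sz$. If $z$ is a negative direction, take
$$N=\frac{(Sz)(Sz)^\top}{z\cdot Sz}-\Pi,$$
where $\Pi$ is the orthogonal projection on $z^\perp$. This matrix is negative definite.

Choose small, affinely independent $\gamma^1,\dots,\gamma^n\in z^\perp$ with $\sum\delta_i\gamma^i=0$. They span $z^\perp$, and $N-S$ annihilates $z$. Hence $N-S=\sum\delta_ic^i(\gamma^i)^\top$ for some vectors $c^i$. Subtracting their weighted mean, we may assume $\sum\delta_ic^i=0$.

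Define $V^i$ by (5) with $a=X(0)+\gamma^i$ and $b=X_t(0)+c^i$. At $0$, the map $\sum\delta_ix^i$ has the same value and $t$-derivative as $X$. By (2) its Slutsky matrix is $S$, so the $q$-derivatives agree too. The last claim holds because the $\gamma^i$ are small. ∎

**Lemma 2.** *There are smooth functions, with the same $2$-jets at $0$ as those of Lemma 1, that satisfy (1) to infinite order at $0$. If $X$ is analytic, there are analytic ones that satisfy (1) near $0$.*

*Proof.* Let $\xi=(z-X(0))\cdot q+t$. Adding $\epsilon\,d\xi$ to $dV^i(0)$ changes the left side of (1) by $-\epsilon\delta_i(z+\gamma^i)+O(\epsilon^2)$. The $n$ vectors $z+\gamma^i$ are affinely independent and lie in a hyperplane that misses the origin. So they form a basis.

By the implicit function theorem, (1) can be solved near the given $1$-jets for the derivatives transverse to $\{\xi=0\}$. Take the polynomials of Lemma 1 as Cauchy data on this hyperplane. The Cauchy–Kovalevskaya recursion gives a unique formal solution. Its $2$-jets are those of the polynomials, because these solve (1) to first order. The series converge when $X$ is analytic. In general, Borel's lemma realizes them as smooth functions. ∎

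For maps of the form $-\nabla V/V_t$, rationality is an open condition on the $2$-jet of $V$. The two lemmas therefore prove Theorem 1. ∎

### A.2. Proof of Theorem 2

A consumer can be split into identical ones, so take $n=\ell-2$. Then $r=n\ell$. Put $C=\binom{r+\ell}{\ell}$, so that $j^rX$ has $(n+1)C$ entries.

By (1), each entry is a fixed rational function of the shares and of the derivatives of the $V^i$ of orders $1$ to $r+1$. The number of these variables is
$$n\binom{r+1+\ell}{\ell}=nC\Big(1+\frac{\ell}{r+1}\Big)<(n+1)C .$$
The entries are therefore algebraically dependent. Let $R$ be a nonzero polynomial relation among them. ∎

### A.3. Proof of Corollary 1

The analytic function $R(j^rX)$ vanishes on no open set, so at least $\ell-1$ consumers are needed. By Theorem 1, it remains to check that $\ell$ suffice. This is the theorem of Chiappori and Ekeland, and it also follows from Theorem 1.

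Fix a small $\gamma\ne0$. By (5), there is an analytic rational $x$ with $x=X+\gamma$, $x_t=X_t-L\gamma$ and $S_x=-I$ at $0$. Then $X'=2X-x$ is a demand near $0$, and (2) gives $S_{X'}=2S_X+I-2L\gamma\gamma^\top$ at $0$. For large $L$, Theorem 1 applies to $X'$, and $X=(x+X')/2$. ∎

## Appendix B. Proofs for Section 4

### B.1. Proof of Proposition 1

Each of R0–R2 is an open condition on the point. The union of $\{\Delta\ne0\}$ and the interior of $\{\Delta=0\}$ is dense. This proves the first claim.

Write $D_1,D_2$ for $D_z$ along the coordinate directions. A point that is not regular satisfies $\Delta=D_1\Delta=D_2\Delta=0$, together with either $\Delta_t=0$ or $D_1^2\Delta=0$.

Now $\Delta$ equals $\partial X_1/\partial q_2$ plus terms with no $q_2$-derivative. So in the space of $3$-jets of $X$, the $2$-jet of $\Delta$ can replace that of $\partial X_1/\partial q_2$ as coordinates. In these coordinates, each set of four equations defines a closed submanifold of codimension four. The domain has dimension three. By Thom's transversality theorem, the maps whose jets avoid both submanifolds form an open dense set. ∎

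### B.2. The linear system

Let $Q=[-\epsilon,\epsilon]^3$, with coordinates $(\sigma,u,v)$, and let $\|\cdot\|_k$ be the $C^k$ norm. Fix $M\ge1$ and a smooth $\rho$ on $Q$ with $|\rho|\ge1/M$ and $\|\rho\|_4\le M$. For $h=(h_1,h_2)$, put
$$Z=\partial_v+\rho\,\partial_u,\qquad J=\rho_\sigma,\qquad A_k=1+\|\rho\|_{k+4},\qquad T_k=\|h\|_k+A_k\|h\|_0 .$$
Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\epsilon$, $M$ and the order of differentiation. The interpolation inequalities give
$$A_iA_j\lesssim A_{i+j},\qquad A_iT_j\lesssim T_{i+j}.\tag{6}$$

Call a linear map of $h$ *tame* if, for some fixed $d$ and all $k$, its $C^k$ norm is $\lesssim T_{k+d}$. By (6), compositions of tame maps are tame. We use freely the standard tame estimates for products, compositions and inverses of diffeomorphisms (Hamilton 1982, Part II, §2).

**Proposition 2.** *Assume one of the following on $Q$:*

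- **(A)** $|\rho_{\sigma\sigma}|\ge1/M$;
- **(B)** $J(0)=0$, $\ ZJ\ge1/M$, *and* $\ \operatorname{sgn}(\sigma)J_\sigma\ge-M|J|$.

*Then there is a tame linear map $h\mapsto(f,g)$ that solves (4) on a cube $Q'$ centered at $0$. The cube and the loss $d$ depend only on $\epsilon$ and $M$.*

#### Proof under (A)

It suffices to solve
$$(\rho g_\sigma)_v+(\rho^2g_u)_\sigma=\partial_vh_1-\partial_\sigma h_2.$$
Indeed, the form $(h_1-\rho g_\sigma)\,d\sigma+(h_2+\rho^2g_u)\,dv$ is then closed for each $u$, and $f$ is its integral from $\sigma=v=0$.

With $g=\zeta_\sigma$, the equation becomes
$$(\zeta_v+\rho\zeta_u)_{\sigma\sigma}-c\,\zeta_u+b\,\zeta_{\sigma\sigma}=H,\tag{7}$$
where $c=\rho_{\sigma\sigma}$, $b=\rho_v/\rho$ and $H=(\partial_vh_1-\partial_\sigma h_2)/\rho$.

Take a cutoff $0\le\chi\le1$ supported in the interior of $Q$ and equal to $1$ on $Q'=Q/2$. In (7), replace $\rho,b,H$ by their products with $\chi$, and replace $c$ by $\chi c+(1-\chi)c(0)$. Then $c=\pm\mu^2$ with $\mu\ge M^{-1/2}$.

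Extend the coefficients $2\epsilon$-periodically in $\sigma$ and $u$. Extend $H$ periodically in $u$ and antiperiodically in $\sigma$, and look for $\zeta$ of the same kind. On antiperiodic functions, $\partial_\sigma^2$ has an inverse $G$. It is self-adjoint and commutes with all derivatives, and both $G$ and $G\partial_\sigma$ are bounded on $L^2$.

Apply $\mu G$ to (7), put $\eta=\mu\zeta$, and use
$$G(b\zeta_{\sigma\sigma})=b\zeta-2G\partial_\sigma(b_\sigma\zeta)+G(b_{\sigma\sigma}\zeta).$$
We obtain the equivalent equation
$$\eta_v+P\eta_u+E\eta=\mu GH,\qquad P=\rho\mp\mu G\mu .\tag{8}$$
Here $E$ is a finite sum of operators $m_1G'm_2$ with $G'\in\{I,G,G\partial_\sigma\}$. The multipliers $m_1,m_2$ involve at most three derivatives of $\rho$. Since $P$ is self-adjoint in $L^2(d\sigma\,du)$,
$$2\langle P\varphi_u,\varphi\rangle=-\langle P_u\varphi,\varphi\rangle=O(\|\varphi\|_{L^2}^2).\tag{9}$$

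Project (8) on finitely many Fourier modes in $(\sigma,u)$, and solve the resulting linear ordinary differential equation with $\eta=0$ at $v=-\epsilon$. The solution vanishes near $v=-\epsilon$. Let
$$e_k(v)^2=\sum_{|\alpha|\le k}\|\partial^\alpha\eta(\cdot,\cdot,v)\|_{L^2}^2,$$
with derivatives in all three variables. The projection commutes with these derivatives. So Leibniz's rule, (6) and (9) give
$$(e_k^2)'\lesssim e_k\Big(\sum_{j\le k}A_{k-j}e_j+T_{k+1}\Big).$$
By Gronwall's inequality, (6) and induction on $k$, we get $e_k\lesssim T_{k+1}$, uniformly in the number of modes.

A subsequence converges to a smooth solution of (8). The solution with zero initial value is unique by (9), so it is linear in $h$. It is tame by Sobolev's inequality. ∎

#### Proof under (B)

Let $\epsilon'=\epsilon/(3M)$ and
$$K=\{|\sigma|\le\epsilon',\ |v|\le\epsilon',\ |u|\le M(2\epsilon'-v)\}\subset Q,\qquad K_\pm=K\cap\{\pm J>0\}.$$
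From each point of $K$, two *backward paths* stay in $K$. One follows $-Z$ to the bottom face $v=-\epsilon'$. The other is the $\sigma$-segment to $\sigma=0$. Multiplying $h$ by a cutoff equal to $1$ near the origin, we may assume that $h$ vanishes near the bottom.

**Step 1: Reduction to transport equations.** Put $s=f+\rho g$ and $r=Zs$. System (4) is equivalent to
$$s_\sigma=Jg+h_1,\qquad Zs=r,\tag{10}$$
$$Zg+s_u=(r-\rho_vg-h_2)/\rho.\tag{11}$$
From (10), $r_\sigma=(ZJ)g+J(Zg+s_u)+Zh_1$. So where $J\ne0$, we may replace (11) by
$$r_\sigma=mg+(J/\rho)\,r+h_3,\tag{12}$$
where $m=ZJ-J\rho_v/\rho$ and $h_3=Zh_1-Jh_2/\rho$.

Set $p=r-(m/J)s$ and eliminate $g=(s_\sigma-h_1)/J$. Where $J\neq0$, the system becomes
$$Zs=\frac mJs+p,\qquad p_\sigma=\Big(\frac m\rho-\Big(\frac mJ\Big)_\sigma\Big)s+\frac J\rho p+h_3-\frac mJh_1 .\tag{13}$$
We impose $s=0$ on the bottom and $p=0$ on $\sigma=0$.

A system of this form with smooth coefficients is a linear Volterra system along the backward paths. Successive approximation gives a unique smooth solution on $K$. On a set closed under backward paths, the solution depends only on the coefficients and data on that set.

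By (B), for each $\theta>0$ the sets $\{Je^{-M|\sigma|}\le-\theta\}$ and $\{Je^{M|\sigma|}\le\theta\}$ are closed under backward paths. Replacing $1/J$ by a smooth function close to $\{J=0\}$, we obtain a smooth solution of (10)–(12) in two situations:

- **(−)** On $K_-$, for any $h$. Here we exhaust $K_-$ by sets of the first kind.
- **(+)** On $K$, if $h$ vanishes on $\{J\le\theta\}$ for some $\theta>0$. The solution then vanishes on $\{J\le\theta e^{-M\epsilon'}\}$, so modifying $1/J$ there has no effect.

In both situations the solution vanishes near the bottom. Also $s=r=0$ on $\sigma=0$, by the first equation of (13).

**Step 2: A weighted estimate.** For $k\ge1$, define the following functions on $K_-$ or $K_+$:

- $V_k$ is the maximum of $|\partial^\alpha s|$ for $|\alpha|\le k$ and $|\partial^\alpha g|$ for $|\alpha|\le k-1$;
- $H_k=\max_{|\alpha|\le k+1}|\partial^\alpha h|$;
- $B_k=\sum_{j=1}^kA_{k-j}(V_j+H_j)$.

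We claim that there is an integer $N\geq 2$, depending only on $M$, such that in situation (±)
$$V_k\lesssim T_{k+N+2}\,|J|^{1\pm N}\quad\text{on }K_\pm,\ \text{for all }k\ge1.\tag{14}$$
The constants do not depend on $\theta$.

Differentiating (10) and (12) gives, for $|\alpha|\le k$,
$$\partial_\sigma\partial^\alpha s=J\partial^\alpha g+O(B_k),\qquad Z\partial^\alpha s=\partial^\alpha r+O(B_k),$$
$$\partial_\sigma\partial^\alpha r=m\,\partial^\alpha g+(J/\rho)\,\partial^\alpha r+O(B_k).$$
Differentiating (11) gives $Z\partial^\beta g=O(B_k)$ for $|\beta|\le k-1$.

If $\partial^\alpha$ contains a $\sigma$-derivative, (12) shows that $\partial^\alpha r=O(B_k)$. For every other $\alpha$ with $|\alpha|\le k$, put
$$p_\alpha=\partial^\alpha r-(m/J)\,\partial^\alpha s,$$
and let $P_k=\max|p_\alpha|$. Each $p_\alpha$ vanishes on $\sigma=0$. The terms in $\partial^\alpha g$ cancel in $\partial_\sigma p_\alpha$. Therefore
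$$|\partial_\sigma p_\alpha|\le C_0\frac{|J_\sigma|}{J^2}V_k+C_k\Big(P_k+\frac{B_k}{|J|}\Big),\tag{15}$$
and, for all $|\alpha|\le k$ and $|\beta|\le k-1$,
$$|Z\partial^\alpha s|,\ |Z\partial^\beta g|\le P_k+C_0\frac{V_k}{|J|}+C_kB_k .\tag{16}$$
Here $C_0$ is a bound for $|m|$. It depends on $M$ but not on $k$.

Fix $N\ge 1+4M(1+C_0)$. For $\lambda\ge4MN$, define on $K_\pm$ the weight
$$W=|J|^{\pm N}e^{\lambda(v+|\sigma|)}.$$
Condition (B) implies $\operatorname{sgn}(\sigma)J_\sigma\ge|J_\sigma|-2M|J|$. Hence, for either sign,
$$\operatorname{sgn}(\sigma)W_\sigma\ge\Big(N\frac{|J_\sigma|}{|J|}+\frac\lambda2\Big)W,\qquad Z(|J|W)\ge\Big(\frac{N-1}M+\lambda|J|\Big)W.\tag{17}$$

Assume (14) for all orders below $k$, and write $T=T_{k+N+2}$. Let
$$\Theta=\sup\frac{\max(V_k/|J|,\ P_k)}{W}.$$
In situation (−), take the supremum over a compact set $\{Je^{-M|\sigma|}\le-\theta\}$. In situation (+), take it over $K_+$. In both cases it is finite.

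We have $H_j\lesssim\|h\|_{j+N+2}|J|^{1\pm N}$. On $K_-$ this is immediate. On $K_+$ it follows from Taylor's formula: within time $MJ$, the backward $Z$-path reaches $\{J=0\}$ or the bottom, where $h$ vanishes to infinite order. With the induction hypothesis and (6), this gives
$$B_k\le(C_k\Theta+C_{k,\lambda}T)\,|J|W .$$

Insert this bound in (15) and (16), and compare with (17). Our choice of $N$ absorbs the terms without a factor $C_k$. Choosing $\lambda$ large, depending on $k$, absorbs the others. We get
$$|\partial_\sigma p_\alpha|\le(\tfrac12\Theta+C_{k,\lambda}T)\operatorname{sgn}(\sigma)W_\sigma,$$
$$|Z\partial^\alpha s|,\ |Z\partial^\beta g|\le(\tfrac12\Theta+C_{k,\lambda}T)\,Z(|J|W).$$

Integrate along the backward paths. In situation (+), stop if a path reaches $\{J=0\}$. The initial values are zero, so $\Theta\le\frac12\Theta+C_{k,\lambda}T$. This proves (14).

**Step 3: Crossing $\{J=0\}$.** On $K_-$, suppose that $V_{k+1}\le C|J|^{-\nu}$. Integrate along $Z$ from the bottom, using $ZJ\ge1/M$. We obtain $V_k\lesssim C|J|^{1-\nu}$ if $\nu>1$, and $V_k\lesssim C$ if $\nu<1$. Starting from (14) with $\nu=N-\frac12$ and repeating $N$ times gives
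$$V_k\lesssim T_{k+2N+2}\quad\text{on }K_- .$$

The functions $(\sigma,\,u-\rho(0)v,\,J)$ are coordinates on a box around $0$ whose size depends only on $\epsilon$ and $M$. On the half-box $J<0$, all derivatives of $s$ and $g$ are bounded. Extend $s$ and $g$ to a full box with the operator of Seeley (1964), which is linear and bounded in every $C^k$ norm. This gives a tame pair $(\tilde f,\tilde g)$ that solves (4) where $J\le0$.

Let $\tilde h$ be the remaining error in (4), multiplied by a cutoff supported in the box and equal to $1$ near $0$. It is tame in $h$, and it vanishes on $\{J\le0\}$ and near the bottom.

Take a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi(J/\theta)\tilde h\to\tilde h$ in $C^\infty(K)$ as $\theta\to0$. By linearity and (14), the corresponding solutions in situation (+) converge in $C^\infty(K)$. The limit solves (4) with data $\tilde h$ and is tame. Adding it to $(\tilde f,\tilde g)$ completes the proof. ∎

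### B.3. Proof of Theorem 3

We use the following form of the Nash–Moser theorem. Let $\Omega\subset\mathbb R^3$ be a ball, and let $|\cdot|_k$ denote Sobolev norms.

**Theorem (Saint Raymond 1989).** *Let $d$ be a positive integer, and let $\phi$ be a twice differentiable map from $\{w\in H^\infty(\mathbb R^3):|w|_{3d}<\epsilon_0\}$ to $H^\infty(\Omega)$. Suppose that each $\phi'(w)$ has a right inverse $\Psi(w)$, and that for all $k\ge d$,*
$$|\phi(w)|_k\le C_k(1+|w|_{k+d}),\qquad |\Psi(w)h|_k\le C_k(|h|_{k+d}+|w|_{k+d}|h|_{2d}),$$
$$|\phi'(w)a|_{2d}\le C|a|_{3d},\qquad |\phi''(w)(a,b)|_{2d}\le C|a|_{3d}|b|_{3d}.$$
*If $|\phi(0)|_{2d}$ is small enough in terms of $d$, $\epsilon_0$ and these constants, then $\phi(w)=0$ for some $w$ in the domain.*

Functions may be vector-valued. The solution lies in the stated ball because the iteration can be confined to any smaller one.

Necessity in part 2 was shown in Section 2. For existence, fix $z\ne0$. In part 2, take $z$ to be a negative direction.

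**The case R0.** Write $X=-\nabla U/U_t$ with $U(0)=0$ and $U_t(0)=1$. Then $u=v=U$ proves part 1.

For part 2, take $\nu\perp z$ with $\nu\neq0$, and put $\Gamma(U)=U+LU^2/(2\epsilon^2)$. Let
$$u=\Gamma(U)-c_1\,\nu\cdot q,\qquad v=\Gamma(U)-c_2\,\nu\cdot q,\qquad c_1=\epsilon/\delta_1,\quad c_2=-\epsilon/\delta_2 .$$
The individual demands are $x^i=X+c_i\varphi\nu$, where $\varphi=1/(\Gamma'(U)U_t)$. So (3) holds.

At $0$, we have $\varphi=1$ and $\varphi_t=-L/\epsilon^2-U_{tt}$, while $\nabla\varphi+\varphi_tX$ does not depend on $\epsilon$. Hence
$$S_{x^i}(0)\to S_X(0)-L\nu\nu^\top/\delta_i^2\quad\text{as }\epsilon\to0.$$
The limit is negative definite for large $L$. So both $x^i$ are rational near $0$ when $\epsilon$ is small.

**The cases R1 and R2.** We use R2 only when R1 fails. Negative directions form an open set. So we may perturb $z$ to satisfy the relevant inequality of Definition 2.

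Let $(u^0,v^0)$ be given by Lemma 2, and put $(u,v)=(u^0,v^0)+w$. Let $F(w)$ be the left side of (3). Then $X-F(0)$ vanishes to infinite order at $0$. From now on, $w$ is small in a sufficiently high, fixed $C^k$ norm.

Define
$$\omega=dt-F(w)\cdot dq=\delta_1\frac{du}{u_t}+\delta_2\frac{dv}{v_t},\qquad \rho=\frac{u_t}{v_t},\qquad \kappa=Y\rho,$$
where $Y$ is the cross product of the gradients of $u$ and $v$ in $(q_1,q_2,t)$. Computing $\omega\wedge d\omega$ from each expression for $\omega$ gives
$$\Delta_{F(w)}=-\delta_1\delta_2\,\kappa/u_t^2 .\tag{18}$$
Moreover $\omega(Y)=0$. For $w=0$, Lemma 1 shows that $Y(0)$ is a nonzero multiple of $D_z$.

**Choice of coordinates.** Let $\sigma(q)$ be any function with $Y\sigma\ne0$. Then $(\sigma,u,v)$ is a chart. With $e=1/(Y\sigma)$, in this chart
$$\partial_\sigma=eY,\qquad J=e\kappa,\qquad Z=v_t^{-1}\partial_t .$$

Under R1, take $\sigma=z\cdot q+C(z\cdot q)^2$ and consider $w=0$. If $D_z\Delta\ne0=\Delta$ at $0$, then (18) gives $\rho_{\sigma\sigma}(0)\ne0$. If $\Delta(0)\ne0$, then $\rho_\sigma(0)\ne0$, and $\rho_{\sigma\sigma}(0)\neq0$ for all but one value of $C$. So (A) holds on a fixed cube, uniformly for small $w$.

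Under R2, with R1 failing, (18) and $\omega(Y)=0$ show that at $0$, for $w=0$,
$$\kappa=Y\kappa=0,\qquad \kappa_t\ne0,\qquad Y^2\kappa\ne0 .$$
For small $w$, the zero set of $\kappa$ is thus a graph $t=\psi_w(q)$. Define
$$\sigma(q)=(Y\kappa)(q,\psi_w(q)).$$
For $w=0$, the vector $Y(0)$ is tangent to the graph, so $Y\sigma(0)=Y^2\kappa(0)\ne0$. Hence $(\sigma,u,v)$ is a chart for small $w$.

We check (B).

- Since $Y\kappa-\sigma$ vanishes on the graph, it is $O(|\kappa|)$. So $J_\sigma=e^2\sigma+O(|J|)$, which gives $\operatorname{sgn}(\sigma)J_\sigma\ge-M|J|$.
- We have $ZJ\ne0$ near $0$. Replacing $v$ by $-v$ preserves (3), $\kappa$, $e$ and $J$, and reverses $Z$. So we may assume $ZJ>0$.
- Since $d\kappa$ and $d\sigma$ are independent, some point with $\kappa=\sigma=0$ tends to $0$ with $w$. We center the chart there by adding constants to $u$ and $v$.

Thus (B) holds on a fixed cube, uniformly for small $w$.

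**Inverting the linearization.** Vary $(u,v)$ by $(f/\delta_1,g/\delta_2)$. Since $\partial_t=u_t\partial_u+v_t\partial_v$ in the chart, the variation of $\omega$ is
$$\frac{f_\sigma+\rho g_\sigma}{u_t}\,d\sigma+\frac{f_v-\rho^2g_u}{u_t^2}\,(u_t\,dv-v_t\,du).$$
The forms $d\sigma$ and $u_t\,dv-v_t\,du$ are a basis for the span of $dq_1,dq_2$. So inverting $F'(w)$ amounts to solving (4).

Choose a ball $\Omega$ around $0$ such that, for all small $w$, the chart maps the doubled ball into $Q'$. Define $\Psi(w)$ as follows. Extend the data from $\Omega$ by Seeley's operator, pass to the chart, and apply Proposition 2. Then return to the original coordinates, and multiply by a fixed cutoff equal to $1$ on $\Omega$ and supported in the doubled ball.

The $C^k$ norms of the chart, of its inverse and of $\rho$ are at most $C_k(1+\|w\|_{k+d_1})$, for a fixed $d_1$. Hence, for a fixed $d_2$,
$$\|\Psi(w)h\|_k\le C_k\big(\|h\|_{k+d_2}+\|w\|_{k+d_2}\|h\|_0\big).$$
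By Sobolev's inequality, this is the required estimate on $\Psi$ once $d$ is large. The other three estimates are the usual ones for a smooth nonlinear differential operator.

**Conclusion.** Let $\chi$ be a compactly supported cutoff equal to $1$ near $0$, and put
$$E_\theta=\chi(\cdot/\theta)\,(X-F(0)).$$
Because $X-F(0)$ vanishes to infinite order at $0$, we have $E_\theta\to0$ in $C^\infty$ as $\theta\to0$.

Apply the Nash–Moser theorem to $\phi(w)=F(w)-F(0)-E_\theta$. Its constants are uniform for small $\theta$, and $\phi(0)=-E_\theta$. So for small $\theta$ there is a smooth $w$ with $F(w)=F(0)+E_\theta$. The right side equals $X$ near $0$, which proves part 1.

For part 2, take $\epsilon_0$ small. The $2$-jets of $u$ and $v$ at $0$ are then close to those of Lemma 1, up to the sign of $v$. So $-\nabla u/u_t$ and $-\nabla v/v_t$ are rational near $0$. ∎

## References

Brenier, Y. (1999). Homogeneous hydrostatic flows with convex velocity profiles. *Nonlinearity* 12, 495–512.

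Chiappori, P.-A., and I. Ekeland (1999). Aggregation and market demand: an exterior differential calculus viewpoint. *Econometrica* 67, 1435–1457.

Chiappori, P.-A., I. Ekeland, and M. Browning (2007). Local disaggregation of negative demand and excess demand functions. *Journal of Mathematical Economics* 43, 764–770.

Diewert, W. E. (1977). Generalized Slutsky conditions for aggregate consumer demand functions. *Journal of Economic Theory* 15, 353–362.

Ekeland, I. (n.d.). Some applications of the Cartan–Kähler theorem to economic theory. CEREMADE, Université Paris-Dauphine.

Ekeland, I., and N. Djitté (2006). An inverse problem in the economic theory of demand. *Annales de l'Institut Henri Poincaré C* 23, 269–281.

Ekeland, I., and L. Nirenberg (2002). A convex Darboux theorem. *Methods and Applications of Analysis* 9, 329–344.

Geanakoplos, J., and H. Polemarchakis (1980). On the disaggregation of excess demand functions. *Econometrica* 48, 315–332.

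Hamilton, R. S. (1982). The inverse function theorem of Nash and Moser. *Bulletin of the AMS* 7, 65–222.

Lin, C.-S. (1986). The local isometric embedding in $\mathbb R^3$ of two-dimensional Riemannian manifolds with Gaussian curvature changing sign cleanly. *Communications on Pure and Applied Mathematics* 39, 867–887.

Mantel, R. (1977). Implications of microeconomic theory for community excess demand functions. In M. Intriligator (ed.), *Frontiers of Quantitative Economics IIIA*. North-Holland.

Martinet, J. (1970). Sur les singularités des formes différentielles. *Annales de l'Institut Fourier* 20, 95–178.

Masmoudi, N., and T. K. Wong (2012). On the $H^s$ theory of hydrostatic Euler equations. *Archive for Rational Mechanics and Analysis* 204, 231–271.

Oleinik, O. A. (1970). On the Cauchy problem for weakly hyperbolic equations. *Communications on Pure and Applied Mathematics* 23, 569–586.

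Saint Raymond, X. (1989). A simple Nash–Moser implicit function theorem. *L'Enseignement Mathématique* 35, 217–226.

Seeley, R. T. (1964). Extension of $C^\infty$ functions defined in a half space. *Proceedings of the AMS* 15, 625–626.

Sonnenschein, H. (1973). The utility hypothesis and market demand theory. *Western Economic Journal* 11, 404–410.
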